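\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\newcommand{\ru}[1]{\lceil #1\rceil}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ivol}{Ivol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Bases of log Calabi-Yau fibrations]
{A short proof of boundedness of bases of log Calabi-Yau fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birkar and Hacon showed that the bases of log Calabi-Yau fibrations with
bounded polarised fibres and fixed Iitaka volume are bounded as generalised
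pairs. We give a shorter proof. It needs no moduli spaces, no boundedness
theorems for generalised pairs or for total spaces of fibrations, and no
semi-ampleness of moduli divisors. In their place we use a fibre product to
construct a divisor of bounded volume, and Higman's lemma to compare log
canonical rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, the ground field is algebraically closed and has characteristic
zero.

\medskip
\textbf{Bases of fibrations.}
Suppose that $(X,B)$ is a projective lc pair and that $K_X+B$ is semi-ample,
with associated contraction $f\colon X\to Z$. Adjunction gives
$$
K_X+B\sim_\Q f^*(K_Z+B_Z+M_Z),
$$
where $(Z,B_Z+M_Z)$ is a generalised lc pair and $K_Z+B_Z+M_Z$ is ample.
Birkar and Hacon found that generalised lc models with fixed dimension,
coefficients and volume can be unbounded \cite[Section 5]{BH22}. They also
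proved that this cannot happen for bases of fibrations with bounded fibres
\cite[Theorem 1.3]{BH22}. Our aim is a simpler proof of that theorem, in the
following slightly more precise form.

\begin{thm}\label{t-main}
Fix $d\in\N$, a DCC set $\Phi\subset\Q^{\ge0}$, and $u,v\in\Q^{>0}$. There is
$m\in\N$, depending only on these data, with the following property. Suppose
that
\begin{itemize}
\item $(X,B)$ is a $d$-dimensional projective lc pair with coefficients in
$\Phi$,
\item $K_X+B$ is semi-ample of Iitaka volume $v$, with associated contraction
$f\colon X\to Z$,
\item $A\ge0$ is a $\Q$-divisor on $X$ whose horizontal coefficients lie in
$\Phi$,
\item over the generic point of $Z$, the divisor $A$ is ample and its support
contains no non-klt centre of $(X,B)$, and
\item the restriction of $A$ to a general fibre of $f$ has volume $u$.
\end{itemize}
Then there is an adjunction formula
$$
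m(K_X+B)\sim mf^*(K_Z+B_Z+M_Z)
$$
in which $H=m(K_Z+B_Z+M_Z)$ is a very ample Cartier divisor. The generalised
pairs $(Z,B_Z+M_Z)$ so obtained form a bounded family, and the numbers
$H^{\dim Z}$, $B_Z\cdot H^{\dim Z-1}$ and $M_Z\cdot H^{\dim Z-1}$ are bounded
in terms of $d,\Phi,u,v$.
\end{thm}

The klt case was treated in \cite{B21} and \cite{J25}. The proof of the lc case
in \cite[Section 6]{BH22} rests on the descent and boundedness theorems for
generalised pairs in \cite{B21}, on singularities of bases and boundedness of
crepant models \cite{B18}, on moduli of locally stable families, and on Jiao's
birational boundedness of Calabi-Yau fibrations \cite{J22}. These are linked by
several minimal model programs and a construction of Galois covers in families.
The recent proof of b-semi-ampleness of moduli divisors \cite{BFMT25} offers
another route, at the price of a deep theorem on period maps.

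We use none of these results. Apart from vanishing and the basic minimal model
theory, our inputs are the theorems of Hacon, McKernan and Xu on usual pairs,
boundedness of the fibres, effective birationality on $Z$, and the bound for
the denominators in the adjunction formula. They are stated in Section
\ref{s-prelim}, and all of them are also inputs of \cite{BH22}.

\medskip
\textbf{Outline of the proof.}
The point is to show that a fixed multiple of $K_X+B$ is base point free.

In Section \ref{s-rings} we prove this for any log birationally bounded set of
pairs with DCC coefficients and fixed Iitaka volume. The log canonical ring of
such a pair is cut out of a fixed ring by finitely many monomial conditions.
By Higman's lemma, along a subsequence the first set of conditions implies all
the others. This gives an inclusion of rings with the same volume, and base
point freeness follows.

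In Section \ref{s-bir} we show that the pairs in Theorem \ref{t-main} whose
general fibres are klt are log birationally bounded. We replace $A$ by
$rA-f^*\det f_*\OO_X(A)$, where $r$ is the rank of $f_*\OO_X(A)$. One
application of vanishing on the $r$-fold fibre product shows that a bounded
twist of this divisor is effective, and a second one bounds its volume.

In Section \ref{s-main} we handle the remaining pairs by restricting to a
horizontal non-klt place and using induction on dimension. Base point freeness
returns to $Z$ by pushing divisors forward along a finite map.

\medskip
\textbf{Related work.}
Two ideas are kept from \cite{BH22}: restricting to a horizontal non-klt centre
(which also appears in \cite{FG14}), and recovering $Z$ from a bounded log
smooth pair by means of \cite{HMX18}. The reduction to toroidal divisors comes
from \cite[Section 5]{HMX13} and \cite{HMX18}, and it is applied to the DCC of
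Iitaka volumes in \cite[Section 12]{B22}. Those papers go on to analyse a
limiting b-divisor. We replace that analysis by Lemma \ref{l-wqo}, a variant of
Maclagan's theorem on monomial ideals \cite{Mac01}.

Lemma \ref{l-generation} adapts the method of Popa and Schnell \cite{PS14} (see
also \cite{DM19}). The use of the determinant on a fibre product is due to
Viehweg \cite{Vie83}. Cao and H\"oring normalise a polarisation by the same
determinant when the anti-canonical divisor is nef \cite{CH19}. Polarisations
of bounded volume over curves were constructed in \cite{HH25}. For
$\epsilon$-lc total spaces, boundedness results stronger than Proposition
\ref{p-bir} are obtained from moduli theory in \cite{J22}, \cite{JJZ25} and
\cite{Z26}.

\section{Preliminaries}\label{s-prelim}

Here we fix notation and state the results that we quote. Those proved over
$\mathbb C$ hold over our ground field by the Lefschetz principle.

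\subsection{Conventions}
Varieties are quasi-projective. For pairs, generalised pairs and their
singularities we follow \cite[Section 2]{BH22}. Thus $\mu_DB$ is the
coefficient of $D$ in $B$, and $a(D,X,B)$ is the log discrepancy. We write
$\{B\}=B-\rd B$. For $\Q$-divisors, $D\sim D'$ means that $D-D'$ is principal,
and $D$ is \emph{$\Q$-effective} if $D\sim_\Q D'\ge0$ for some $D'$. The
generic point of $Z$ is $\eta_Z$, and $D_F$ is the restriction of $D$ to a
general fibre $F$. If $f\colon X\to Z$ is a contraction and $D\sim_\Q f^*L$
with $L$ ample, then $\Ivol(D)=L^{\dim Z}$. Volumes on a point are equal to
$1$. A number is \emph{fixed} (resp. \emph{bounded}) if it is determined (resp.
bounded) by the numerical data under consideration.

\subsection{Free divisors}\label{ss-free}
A $\Q$-divisor $D$ on a normal projective variety is \emph{free} if it is
Cartier and base point free. Equivalently, for each point there is
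$0\le D'\sim D$ whose support misses that point.

Let $f\colon X\to Z$ be a surjective morphism of normal projective varieties,
and let $L$ be a $\Q$-Cartier $\Q$-divisor on $Z$. We will use two facts.
\begin{enumerate}
\item If $f$ is a contraction, then each $0\le D\sim f^*L$ is the pullback of
some $0\le L'\sim L$. So $L$ is free if and only if $f^*L$ is free.
\item If $f$ is finite and $f^*L$ is free, then $(\deg f)L$ is free. Indeed,
given $z\in Z$, choose $0\le D\sim f^*L$ missing the finite set $f^{-1}(z)$.
Then $f_*D\sim(\deg f)L$ misses $z$.
\end{enumerate}

The next statement is the vanishing theorem of Koll\'ar, Ambro and Fujino
\cite[Theorem 6.3]{Fuj11}, applied on a log resolution.

\begin{thm}\label{t-vanishing}
Let $(X,B)$ be a projective lc pair, $h\colon X\to Y$ a morphism to a
projective variety, and $D$ a Cartier divisor. If $D-(K_X+B)$ is $\Q$-linearly
equivalent to the pullback of an ample $\Q$-divisor on $Y$, then
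$H^i(Y,h_*\OO_X(D))=0$ for $i>0$.
\end{thm}

\begin{lem}\label{l-very-ample}
Let $(X,B)$ be a projective lc pair and $f\colon X\to Z$ a contraction with
$K_X+B\sim_\Q f^*L$, where $L$ is ample. If $mL$ is free for some integer
$m\ge2$, then $(\dim Z+2)mL$ is very ample.
\end{lem}
\begin{proof}
Theorem \ref{t-vanishing} gives $H^i(Z,jmL)=0$ for $i,j>0$. So $(\dim Z+1)mL$
is $0$-regular with respect to $mL$, and \cite[Example 1.8.22]{Laz04} applies.
\end{proof}

\subsection{Bounded families}\label{ss-bounded}
Consider couples $(V,\Sigma)$ in a fixed dimension $d$, where $V$ is a normal
projective variety and $\Sigma$ is a reduced divisor. A set of these is
\emph{bounded} if each $V$ has a very ample divisor $H$ with $H^d$ and
$\Sigma\cdot H^{d-1}$ bounded. A set of pairs $(X,B)$ is \emph{log birationally
bounded} if there are birational maps $V\bir X$ from a bounded set of couples
$(V,\Sigma)$ such that $\Sigma$ contains the exceptional divisors of $V\bir X$
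and the birational transform of $\Supp B$.

Next consider projective generalised lc pairs $(Z,B_Z+M_Z)$ of dimension $e$
such that the coefficients of $B_Z$ lie in a fixed DCC set and a fixed multiple
of the nef part is Cartier. As in \cite{BH22}, a set of these is \emph{bounded}
if each $Z$ has a very ample divisor $H$ with $H^e$ and
$(K_Z+B_Z+M_Z)\cdot H^{e-1}$ bounded.

If $H$ is very ample on a normal projective variety $V$ of dimension $d$, then
adjunction to a general curve section gives
\begin{equation}\label{e-genus}
-K_V\cdot H^{d-1}\le(d+1)H^d.
\end{equation}

\begin{lem}\label{l-threshold}
Given $n,q,u\in\N$, there is $p\in\N$ with the following property. Let $(F,B)$
be a projective klt pair of dimension $n$ with $q(K_F+B)\sim0$, and let $A$ be
very ample with $A^n\le u$. Then $(F,B+\frac1pD)$ is klt for every
$0\le D\sim_\Q A$.
\end{lem}
\begin{proof}
By \eqref{e-genus}, the degree of $\Supp B$ with respect to $A$ is bounded.
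Resolving in families, we get a log resolution $\phi\colon W\to F$ and a very
ample $H$ on $W$ with $\phi^*A\cdot H^{n-1}<c$ for a fixed $c\in\N$. Then
$\phi^*D$ has multiplicity less than $c$ at each point, so $(W,\frac1c\phi^*D)$
is klt. Write $K_W+B_W=\phi^*(K_F+B)$. Since $qB_W$ is integral,
$B_W\le(1-\frac1q)\Sigma$ for a reduced simple normal crossing divisor
$\Sigma$. By convexity $(W,(1-\frac1q)\Sigma+\frac1{qc}\phi^*D)$ is klt, so we
can take $p=qc$.
\end{proof}

\subsection{Minimal models and pairs of general type}
The first result that we need is \cite[Lemma 2.15]{Has19}.

\begin{lem}\label{l-gmm}
Let $(W,\Gamma)$ and $(X,B)$ be projective lc pairs and $\phi\colon W\to X$ a
birational morphism. Assume that $K_W+\Gamma-\phi^*(K_X+B)$ is effective and
exceptional. Then one pair has a good minimal model if and only if the other
does.
\end{lem}

\begin{thm}\label{t-family}
Let $(Y,\Gamma)$ be projective and log smooth over a smooth affine variety $T$,
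where $\Gamma$ is a $\Q$-boundary. Assume that some closed fibre has a good
minimal model. Then there is $m\in\N$ such that the rings
$$
\bigoplus_{s\ge0}H^0(Y_t,sm(K_{Y_t}+\Gamma_t)),\qquad t\in T\text{ closed},
$$
are generated in degree one and all have the same Hilbert function.
\end{thm}

Indeed, the log canonical ring of $(Y,\Gamma)$ is finitely generated over
$\OO(T)$ by \cite[Theorem 1.2]{HMX18}. In sufficiently divisible degrees it
surjects onto the ring of each fibre by \cite[Corollary 1.4]{HMX18}, and its
graded pieces are then locally free and commute with base change.

\begin{thm}\label{t-HMX}
Fix $d\in\N$, a DCC set $\Phi\subset\Q^{\ge0}$, and $c,\epsilon>0$. Consider
the $d$-dimensional projective lc pairs $(X,B)$ with coefficients in $\Phi$ and
$0<\vol(K_X+B)\le c$.
\begin{enumerate}
\item These pairs are log birationally bounded.
\item If $K_X+B$ is ample of volume exactly $c$, then a fixed multiple of it is
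free.
\item If $\Phi$ is finite, $(X,B)$ is $\epsilon$-lc and $K_X+B$ is ample, then
a fixed multiple of $K_X+B$ is free.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 1.3]{HMX14} combined with \cite[Lemma 2.3.4 and
Theorem 3.1]{HMX13}. The pairs in (2) and (3) are bounded, with finitely many
coefficients, by \cite[Theorem 1.1]{HMX18} and \cite[Theorem 1.6]{HMX14}
respectively. Theorem \ref{t-family}, applied to log resolutions in families,
then provides the free multiple. We use (2) and (3) only on fibres.

\subsection{Fibres and adjunction}
The following three results are \cite[Theorem 6.4]{B20},
\cite[Lemma 7.4]{B21} and \cite[Theorem 1.3]{BZ16}, in the cases we need.

\begin{thm}\label{t-fibres}
There is $t\in\Q^{>0}$, depending only on $d,\Phi,u$, such that $(F,B_F+tA_F)$
is lc for the general fibres $F$ of every fibration in Theorem \ref{t-main}.
\end{thm}

\begin{thm}\label{t-adjunction}
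In the situation of Theorem \ref{t-main}, assume that $A$ is integral. There
are $q\in\N$ and a DCC set $\Psi$, depending only on $d,\Phi,u$, and an
adjunction formula
$$
q(K_X+B)\sim qf^*(K_Z+B_Z+M_Z)
$$
such that $(Z,B_Z+M_Z)$ is generalised lc, the coefficients of $B_Z$ lie in
$\Psi$, and $q$ times the nef part is Cartier on a resolution of $Z$.
\end{thm}

The assertion about $\Psi$ is the ACC for lc thresholds
\cite[Theorem 1.1]{HMX14}, and the bound for the nef part goes back to Fujino
and Mori \cite{FM00}. The theorem only places $(Z,B_Z+M_Z)$ in the class that
is shown to be unbounded in \cite[Section 5]{BH22}.

\begin{thm}\label{t-BZ}
Given $e,q\in\N$ and a DCC set $\Psi$, there is a multiple $l$ of $q$ with the
following property. Let $(Z,B_Z+M_Z)$ be a projective generalised lc pair of
dimension $e$, with coefficients of $B_Z$ in $\Psi$ and with $q$ times the nef
part Cartier. If $L=K_Z+B_Z+M_Z$ is big, then $|\rd{lL}|$ defines a birational
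map.
\end{thm}

\subsection{Setup}\label{ss-setup}
Take $(X,B),A\to Z$ as in Theorem \ref{t-main}. We can assume that
$0,1\in\Phi$, and that $e=\dim Z$ and $n=d-e$ are fixed. By Theorems
\ref{t-fibres} and \ref{t-HMX}(2) and Lemma \ref{l-very-ample}, a fixed
multiple of $K_X+B+tA$ is very ample on the general fibres, hence over
$\eta_Z$. Replace $A$ by the closure of a general member of this linear system
on the generic fibre, and change $u$ accordingly. Now Theorem
\ref{t-adjunction} applies. So we can assume that, for a fixed $q\ge2$,
\begin{itemize}
\item $A$ is integral and very ample over $\eta_Z$, with $A_F^n=u$, and
\item $q(K_X+B)\sim qf^*L$, where $L=K_Z+B_Z+M_Z$ is as in Theorem
\ref{t-adjunction}.
\end{itemize}
Then $L$ is ample, $L^e=v$, and $q(K_F+B_F)\sim0$.

\section{Birationally bounded minimal models}\label{s-rings}

This section turns log birational boundedness into effective base point
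freeness. No assumption on the fibres is involved.

\subsection{A combinatorial lemma}
A quasi-ordered set is \emph{well-quasi-ordered} if every infinite sequence in
it has an infinite non-decreasing subsequence. Finite products of DCC sets,
ordered componentwise, clearly have this property. Higman's lemma \cite{Hig52}
implies that the finite subsets of a well-quasi-ordered set are again
well-quasi-ordered, where $C\le C'$ means that each element of $C$ is $\le$
some element of $C'$.

\begin{lem}\label{l-wqo}
Let $Q=\prod Q_j$ be a finite product of DCC subsets of $\R$, and let
$S_1,S_2,\dots$ be finite subsets of $Q$. After passing to a subsequence, each
element of $S_{i'}$ is $\ge$ some element of $S_i$ whenever $i<i'$.
\end{lem}
\begin{proof}
The elements of $Q$ that are not $\ge$ any element of $S_i$ form the set
$$
U_i=\bigcap_{s\in S_i}\bigcup_j\{x\in Q\mid x_j<s_j\}.
$$
Expanding, we see that $U_i$ is the union of the boxes
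$\{x\mid x_j<y_j\text{ for all }j\}$ as $y$ runs through a finite subset $C_i$
of $\prod(Q_j\cup\{\infty\})$. By Higman's lemma we can assume that
$C_1\le C_2\le\cdots$. Then $U_1\subseteq U_2\subseteq\cdots$. An element of
$S_{i'}$ is not in $U_{i'}$, so it is not in $U_i$.
\end{proof}

\subsection{Effective base point freeness}
We apply the lemma to the conditions that define a log canonical ring.

\begin{thm}\label{t-free}
Fix $d\in\N$, a DCC set $\Phi\subset\Q^{\ge0}$, and $v\in\Q^{>0}$. Let
$\mathcal P$ be a log birationally bounded set of projective pairs $(X,B)$ such
that
\begin{itemize}
\item $(X,B)$ is lc of dimension $d$ with coefficients in $\Phi$, and
\item $K_X+B$ is semi-ample with $\Ivol(K_X+B)=v$.
\end{itemize}
Then there is $m\in\N$ such that $m(K_X+B)$ is free for every
$(X,B)\in\mathcal P$.
\end{thm}
\begin{proof}
\emph{Step 1.}
Otherwise there are $(X_i,B_i)\in\mathcal P$ such that $i!(K_{X_i}+B_i)$ is not
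free. To get a contradiction it suffices to find one $m$ that works along a
subsequence. We can assume that $0\in\Phi$ and that $e=\kappa(K_{X_i}+B_i)$ is
independent of $i$.

After resolving, stratifying and making an \'etale base change, as in the proof
of \cite[Theorem 1.9]{HMX13}, we can assume the following. There is a pair
$(V,\Sigma)$ with $\Sigma$ reduced, projective and log smooth over a smooth
affine variety $T$, such that $V$ and all the strata of $\Sigma$ have
irreducible fibres. There are closed points $t_i\in T$ and birational maps
$V_{t_i}\bir X_i$ such that $\Sigma_{t_i}$ contains the exceptional divisors
and the birational transform of $\Supp B_i$.

Call a divisor over $V_t$ \emph{toroidal} if it is a non-klt place of
$(V_t,\Sigma_t)$. All other divisors have log discrepancy at least $1$. A
toroidal divisor is given by a stratum $\sigma$ of $\Sigma$, say of codimension
$c$, and a primitive vector $w\in\N^c$. Its valuation is monomial, with weights
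$w$, in the equations of the $c$ components of $\Sigma_t$ through $\sigma_t$.
The labels $(\sigma,w)$ do not depend on $t$, so we use them to identify the
toroidal divisors over $V$ and over all the fibres.

Let $S_i$ be the set of all $(E,\mu_EB_i)$ where $E$ is a prime divisor on
$X_i$ that is toroidal over $V_{t_i}$. This set is finite, as each such $E$ is
a component of $\Sigma_{t_i}$ or is contracted by $X_i\bir V_{t_i}$. Apply
Lemma \ref{l-wqo} to $\N^c\times\Phi$, once for each stratum. Then we can
assume that for each $(E',b')\in S_i$ there is $(E,b)\in S_1$, with the same
stratum, such that
\begin{equation}\label{e-order}
w(E)\le w(E')\quad\text{and}\quad b\le b'.
\end{equation}

\emph{Step 2.}
Let $R_i(t)$ be the graded ring whose part of degree $s$ consists of the forms
$\omega\in H^0(V_t,s(K_{V_t}+\Sigma_t))$ satisfying
$$
\ord_E\omega\ge-sb\quad\text{for all }(E,b)\in S_i.
$$
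Here $\ord_E\omega$ is the order of $\omega$ as a rational $s$-canonical form.
We claim that
\begin{equation}\label{e-rings}
R_1(t)\subseteq R_i(t)\quad\text{and}\quad
R_i(t_i)=\bigoplus_{s\ge0}H^0(X_i,s(K_{X_i}+B_i)).
\end{equation}

Let $\alpha$ be a local equation of $\Div\omega+s\Sigma_t$ at the generic point
of $\sigma_t$. If $E$ has stratum $\sigma$, then
$\ord_E\omega=\ord_E\alpha-s$. As $\alpha$ is regular, $\ord_E\alpha$ is a
non-decreasing function of the weights. So \eqref{e-order} gives the inclusion.

A section of $s(K_{X_i}+B_i)$ has order $\ge-s$ along every divisor over $X_i$,
since the pair is lc. It is regular along each prime divisor of $V_{t_i}$
outside $\Sigma_{t_i}$, since this is a divisor on $X_i$ outside $B_i$. Hence
it lies in $R_i(t_i)$. Conversely, an element of $R_i(t_i)$ has order $\ge0$
along each non-toroidal divisor, and it has the required order along the
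toroidal divisors on $X_i$ by definition. This proves the claim.

\emph{Step 3.}
Blowing up strata repeatedly, we get $Y\to V$ on which all the divisors of
$S_1$ appear \cite[Lemma 2.45]{KM98}. Let $K_Y+\Sigma_Y$ be the pullback of
$K_V+\Sigma$, and put
$$
\Gamma=\Sigma_Y-\sum_{(E,b)\in S_1}(1-b)E.
$$
Then $(Y,\Gamma)$ is log smooth over $T$, and $R_1(t)$ is the log canonical
ring of $(Y_t,\Gamma_t)$.

We check that the fibre over $t=t_1$ has a good minimal model. By construction,
$\Gamma_t$ is the birational transform of $B_1$ plus the reduced exceptional
divisor of $Y_t\bir X_1$. Take a common log resolution $\phi\colon W\to X_1$,
$\psi\colon W\to Y_t$, and let $\Gamma_W$ be the birational transform of $B_1$
plus the reduced exceptional divisor of $\phi$. Then
$K_W+\Gamma_W-\phi^*(K_{X_1}+B_1)$ is effective and $\phi$-exceptional.

The divisor $K_W+\Gamma_W-\psi^*(K_{Y_t}+\Gamma_t)$ is $\psi$-exceptional, and
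it too is effective. Indeed, a $\psi$-exceptional prime divisor $D$ either has
coefficient $1$ in $\Gamma_W$, or is a divisor on $X_1$. In the second case $D$
is not toroidal, by the choice of $Y$, so
$a(D,Y_t,\Gamma_t)\ge a(D,V_t,\Sigma_t)\ge1$. Two applications of Lemma
\ref{l-gmm} now give the good minimal model.

By Theorem \ref{t-family} and \eqref{e-rings}, there is $m$, independent of
$i$, such that
$$
R':=\bigoplus_{s\ge0}R_1(t_i)_{sm}\subseteq
\bigoplus_{s\ge0}H^0(X_i,sm(K_{X_i}+B_i))
$$
is generated in degree one and has Hilbert function
$h^0(X_1,sm(K_{X_1}+B_1))$. This function is asymptotic to $v(sm)^e/e!$.

\emph{Step 4.}
We show that $m(K_{X_i}+B_i)$ is free. Let $f\colon X_i\to Z$ be the associated
contraction, and pick $0\ne\omega\in R'_1$. If $e=0$, then $\Div\omega+mB_i=0$
and we are done. Otherwise $\Div\omega+mB_i=f^*L$ for an ample $\Q$-divisor $L$
with $L^e=m^ev$. Division by $\omega$ identifies $R'_1$ with a subspace of
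$H^0(Z,L)$. This subspace defines a dominant map from $Z$ to
$\operatorname{Proj}R'$, which has dimension $e$ and degree $m^ev$.

Let $\pi\colon G\to Z$ be the normalised graph of this map, and let $H$ be the
pullback to $G$ of a hyperplane. Then $\pi^*L+H$ is ample, $H^e\ge m^ev$, and
$\pi^*L\sim H+E$ for some $E\ge0$. Therefore
$$
0\ge L^e-H^e=\sum_{j=0}^{e-1}E\cdot(\pi^*L)^j\cdot H^{e-1-j}.
$$
Each term of the sum is non-negative, so each is zero. Thus
$E\cdot(\pi^*L+H)^{e-1}=0$, which forces $E=0$. So $\pi^*L$ is free. By
\ref{ss-free}(1), $L$ is free, and so is $m(K_{X_i}+B_i)\sim f^*L$.
\end{proof}

\section{Fibrations with klt general fibres}\label{s-bir}

We now prove log birational boundedness when $(X,B)$ is klt over $\eta_Z$.

In the three lemmas below, $f\colon X\to U$ is a contraction from a normal
variety to a smooth variety of dimension $e\ge1$, and $U$ need not be
projective. This will allow us to discard subsets of codimension two in $Z$. A
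divisor $H$ on $U$ is \emph{birational} if some finite-dimensional subsystem of
$|H|$ defines a birational map. A sheaf on $U$ is \emph{generically generated}
if its global sections span its stalk at $\eta_U$.

\subsection{Generation of direct images}
The first lemma is a standard consequence of vanishing.

\begin{lem}\label{l-lift}
Let $H$ be a birational divisor on $U$, and let $N$ be an integral divisor on
$X$ which is Cartier over $\eta_U$. Assume that
$$
N\sim_\Q K_X+\Delta+(e+1)f^*H,
$$
where $\Delta\ge0$ and $(X,\Delta)$ is klt over $\eta_U$. Then
$f_*\OO_X(N-\rd\Delta)$ is generically generated. In particular, taking $X=U$,
we have $|K_U+(e+1)H|\ne\emptyset$.
\end{lem}
\begin{proof}
Let $U\bir\PP^a$ be a birational map onto its image given by a subsystem of
$|H|$. We can assume that $H$ is the member corresponding to a general
hyperplane $H'$. Let $\phi\colon W\to\overline X$ be a resolution of a normal
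projective compactification of $X$ such that $h\colon W\to\PP^a$ is a morphism.
For a divisor $D$ on $W$, put $D_X=(\phi_*D)|_X$. Then $(h^*H')_X\le f^*H$.

There is a rational multiple $G$ of a principal divisor on $W$ with
$$
N=K_X+\Delta+(e+1)f^*H+G_X.
$$
Blowing up further, we can assume that $\Supp G$ has simple normal crossings.
Put $\Theta=K_W+G+(e+1)h^*H'$. Then $\Theta_X\le N-\Delta$, so
$$
H^0(W,\ru\Theta)\subseteq H^0(X,N-\rd\Delta).
$$
Over $\eta_U$ we have $\Theta=\phi^*N+K_W-\phi^*(K_X+\Delta)$, so there
$\ru\Theta\ge\phi^*N$ by the klt assumption. Hence the generic stalk of
$\mathcal F=h_*\OO_W(\ru\Theta)$ contains that of $f_*\OO_X(N-\rd\Delta)$.

Theorem \ref{t-vanishing}, applied to $(W,\ru G-G)$, gives
$H^i(\mathcal F(-i))=0$ for $1\le i\le e$. The support of $\mathcal F$ has
dimension $e$, so $\mathcal F$ is $0$-regular and thus globally generated.
\end{proof}

\begin{lem}\label{l-generation}
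Let $H,\Lambda$ be birational divisors on $U$, and let $p\in\N$. Assume that
\begin{itemize}
\item $B\ge0$ and $K_X+B+(e+1)f^*H\sim_\Q f^*\Lambda$,
\item $A$ is an integral divisor which is free over $\eta_U$, and
\item there is $0\le D\sim_\Q A$ such that $(X,B+\frac1pD)$ is klt over
$\eta_U$.
\end{itemize}
Then $f_*\OO_X(A-\rd B)\otimes\OO_U(2p\Lambda)$ is generically generated.
\end{lem}
\begin{proof}
We can assume that $\Lambda\ge0$. Put
$\mathcal F_s=f_*\OO_X(A-\rd B)\otimes\OO_U(s\Lambda)$. As $\Lambda$ is
birational, any given divisor on $U$ is dominated by a member of $|s\Lambda|$
for $s\gg0$. So $\mathcal F_s$ is generically generated for $s\gg0$.

Suppose that $\mathcal F_s$ is generically generated and $s>2p$. Since $\rd B$
is vertical, a finite-dimensional subsystem of $|A+sf^*\Lambda|$ is free over
$\eta_U$. Take a general member $D'$ and put
$$
\Delta=B+\tfrac1pD+(1-\tfrac1p)D'+(\tfrac sp-2)f^*\Lambda.
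$$
Then $\Delta\ge B$, the pair $(X,\Delta)$ is klt over $\eta_U$, and
$$
K_X+\Delta+(e+1)f^*H\sim_\Q A+(s-1)f^*\Lambda.
$$
By Lemma \ref{l-lift}, $\mathcal F_{s-1}$ is generically generated. We conclude
by descending induction on $s$.
\end{proof}

\subsection{Normalising the polarisation}
The next lemma locates, up to a controlled error, the twists of a polarisation
that are effective. On a product $F^r$, we write $B_{F^r}$ and $A_{F^r}$ for
the sums of the pullbacks of $B_F$ and $A_F$ from the factors.

\begin{lem}\label{l-det}
Let $H$ be a birational divisor on $U$, and let $p\in\N$. Assume that
\begin{itemize}
\item $f$ is flat, $B\ge0$, and $K_X+B\sim_\Q f^*(K_U+H)$,
\item $A$ is an integral divisor which is free over $\eta_U$,
\item $\mathcal E=f_*\OO_X(A)$ is locally free of rank $r$, with
$\det\mathcal E\simeq\OO_U(G)$, and
\item for general fibres $F$, the pair $(F^r,B_{F^r}+\frac1pD)$ is klt for all
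$0\le D\sim_\Q A_{F^r}$.
\end{itemize}
Put $N=rA-f^*G$ and $\Lambda=K_U+(r+e+1)H$. Then
\begin{enumerate}
\item $|N+2pf^*\Lambda|\ne\emptyset$, and
\item if $Q$ is an integral divisor on $U$ and $N+f^*Q$ is $\Q$-effective, then
$Q+2p\Lambda$ is $\Q$-effective.
\end{enumerate}
\end{lem}
\begin{proof}
The $r$-fold fibre product of $X$ over $U$ is integral, because it is flat over
$U$ with integral generic fibre. Let $g\colon X'\to U$ be its normalisation,
with projections $\rho_j\colon X'\to X$. Let $P$ be the $r$-fold fibre product
of the smooth locus of $X$. By flatness, the normalisation
$\nu\colon P^\nu\to P$ is an open subset of $X'$ whose complement has
codimension at least two. So we can compute with divisors on $P^\nu$, where the
pullbacks by the $\rho_j$ are defined.

The variety $P$ is a local complete intersection, and its relative canonical
divisor over $U$ is the sum of the pullbacks of $K_{X/U}$. By duality,
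$K_{P^\nu}+C=\nu^*K_P$, where the conductor $C\ge0$ is an integral divisor with
$\nu_*\OO(-C)\subseteq\OO_P$. It is vertical, since the general fibres $F^r$
are normal. Put
$$
B'=C+\sum\rho_j^*B,\qquad A'=\sum\rho_j^*A-g^*G,\qquad
\mathcal G=\mathcal E^{\otimes r}\otimes\OO_U(-G).
$$
Then $K_{X'}+B'\sim_\Q g^*(K_U+rH)$, that is,
$$
K_{X'}+B'+(e+1)g^*H\sim_\Q g^*\Lambda.
$$
Moreover $\Lambda$ is birational, by the last claim of Lemma \ref{l-lift}.

By flat base change and the projection formula, the direct image on $U$ of the
line bundle on $P$ corresponding to $A'$ is $\mathcal G$. Since $\rd{B'}\ge C$,
we get inclusions
$$
g_*\OO_{X'}(A'-\rd{B'})\subseteq\mathcal G\subseteq g_*\OO_{X'}(A'),
$$
which are equalities at $\eta_U$. Thus Lemma \ref{l-generation}, applied to
$A'+g^*Q$, shows the following for any integral divisor $Q$ on $U$:
\begin{equation}\label{e-key}
A'+g^*Q\text{ is $\Q$-effective}\ \Longrightarrow\
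\mathcal G(Q+2p\Lambda)\text{ is generically generated}.
\end{equation}

(1) Antisymmetrisation $\det\mathcal E\to\mathcal E^{\otimes r}$ is a non-zero
section of $\mathcal G$, so \eqref{e-key} applies with $Q=0$. The
multiplication map $\mathcal G\to f_*\OO_X(N)$ is non-zero at $\eta_U$. Hence
some section of $\mathcal G(2p\Lambda)$ has non-zero image in
$H^0(X,N+2pf^*\Lambda)$.

(2) If $0\le D\sim_\Q N+f^*Q$, then $\frac1r\sum\rho_j^*D\sim_\Q A'+g^*Q$. By
\eqref{e-key}, the determinant of $\mathcal G(Q+2p\Lambda)$ has a non-zero
section. As $\det\mathcal G$ is trivial, this determinant is
$\OO_U(r^r(Q+2p\Lambda))$.
\end{proof}

\subsection{Log birational boundedness}
Part (1) of the lemma will give a divisor on $X$, and part (2) will bound its
volume.

\begin{prop}\label{p-bir}
The pairs $(X,B)$ in Theorem \ref{t-main} that are klt over $\eta_Z$ are log
birationally bounded.
\end{prop}
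\begin{proof}
\emph{Step 1.}
We use the setup of \ref{ss-setup}. If $e=0$, then $(X,\Supp B)$ is bounded by
\eqref{e-genus}. So assume that $e\ge1$, and put $\deg D=D\cdot L^{e-1}$ for
divisors $D$ on $Z$.

Take $l$ from Theorem \ref{t-BZ}. Lemma \ref{l-lift}, applied to the smooth
locus of $Z$, shows that $K_Z+(e+1)\rd{lL}$ is $\Q$-effective. Hence
$\deg K_Z\ge-(e+1)lv$. Now
$$
\deg K_Z+\deg B_Z+\deg M_Z=v,
$$
and the last two terms on the left are non-negative. So all three terms are
bounded. Since $lM_Z$ is integral, $\ru{lL}\le lL+\Supp B_Z$, and the non-zero
coefficients of $B_Z$ are bounded away from zero. Therefore
$$
H:=(e+2)\ru{lL}
$$
has bounded degree. Both $H-L$ and $K_Z+H-L$ are $\Q$-effective.

\emph{Step 2.}
Choose a smooth open set $U\subseteq Z$, whose complement has codimension at
least two, over which $f$ is flat and $f_*\OO_X(A)$ is locally free. Put
$X_U=f^{-1}U$. Let $B^+$ be the sum of $B|_{X_U}$ and the pullback of an
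effective divisor $\Q$-linearly equivalent to $K_U+H-L$. Then
$$
K_{X_U}+B^+\sim_\Q f^*(K_U+H).
$$
The rank $r=h^0(F,A_F)$ is at most $u+n$. So Lemma \ref{l-threshold}, applied
to the klt pairs $(F^r,B_{F^r})$ and the divisors $A_{F^r}$, gives a fixed $p$
for which $(X_U,B^+),A\to U$ satisfies the assumptions of Lemma \ref{l-det}.
With $G,N,\Lambda$ as in that lemma, pick
$$
P\in|N+2pf^*\Lambda|,
$$
and put $Q=2p\Lambda+H$ and $J=N+f^*Q$. Then $J-(K_X+B+P)$ is $\Q$-effective on
$X_U$, and $\Lambda$ and $Q$ have bounded degree.

\emph{Step 3.}
Let $z\in U$ be a general closed point, with ideal $\mathfrak m$ and fibre $F$.
Suppose that $s,\lambda\in\N$ and that $\mathfrak m^{s\lambda}\OO_{X_U}(sJ)$
has a non-zero global section. We will show that $\lambda$ is bounded.

Let $\sigma\colon\widetilde Z\to Z$ be the blowup of $z$, with exceptional
divisor $E$, and put $\widetilde U=\sigma^{-1}U$. Near $z$, the fibres of $f$
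are normal and not contained in $\Supp B^+$, the divisor $A$ is Cartier over
the base, and $f_*\OO_X(A)$ commutes with base change. So the base change of
$(X_U,B^+),A$ to $\widetilde U$ again satisfies the assumptions of Lemma
\ref{l-det}, with the same $r$ and $p$. The roles of $H$, $G$ and $\Lambda$ are
played by $\sigma^*H$, $\sigma^*G$ and $\sigma^*\Lambda+(e-1)E$.

The given section shows that $\sigma^*Q-\lambda E$ satisfies the hypothesis of
part (2) of the lemma. Hence
$$
\sigma^*(Q+2p\Lambda)-(\lambda-2p(e-1))E
$$
is $\Q$-effective on $\widetilde U$, and thus on $\widetilde Z$.

Since $|\rd{lL}|$ defines an embedding near $z$, for each curve $C$ through $z$
there is $0\le D\sim lL$ that passes through $z$, is Cartier near $z$, and does
not contain $C$. So $lL\cdot C\ge\operatorname{mult}_zC$, which shows that
$l\sigma^*L-E$ is nef. Intersecting with $(l\sigma^*L-E)^{e-1}$ gives
$$
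\lambda\le2p(e-1)+l^{e-1}\deg(Q+2p\Lambda).
$$

\emph{Step 4.}
By Step 3 there is a fixed $\lambda$ such that, for every $s$, the space
$H^0(X_U,sJ)$ injects into the sections of
$\OO(sJ)/\mathfrak m^{s\lambda}\OO(sJ)$. By flatness, this sheaf has a
filtration with $\binom{s\lambda+e-1}{e}$ quotients, each isomorphic to
$\OO_F(srA_F)$. Therefore
\begin{equation}\label{e-volume}
\limsup_{s\to\infty}\frac{h^0(X_U,sJ)}{s^d/d!}\le\binom de\lambda^er^nu.
\end{equation}

Identify $P$ with its closure in $X$, and let $\phi\colon W\to X$ be a log
resolution of $(X,B+P)$. Define a boundary $\Delta$ on $W$ as follows: the
exceptional divisors and the components of $P$ have coefficient $1$, and the
other divisors have the same coefficient as in $B$. Then $(W,\Delta)$ is lc
with coefficients in $\Phi$, and $\phi_*\Delta\le B+P$. So $\vol(K_W+\Delta)$
is bounded, by Step 2 and \eqref{e-volume}.

We have $K_W+\Delta\sim_\Q\phi^*f^*L+R$, where
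$R=K_W+\Delta-\phi^*(K_X+B)\ge0$. Over $\eta_Z$ the pair $(X,B)$ is klt, so
there $\Supp R$ contains $\Supp\phi^*P$, and $P\sim rA$ is ample. Thus $R$ is
big over $Z$. As $L$ is ample, $\phi^*f^*L+\epsilon R$ is big for small
$\epsilon>0$, and hence $K_W+\Delta$ is big.

By Theorem \ref{t-HMX}(1), the pairs $(W,\Delta)$ are log birationally bounded.
So are the pairs $(X,B)$, because $\Supp\Delta$ contains the exceptional
divisors of $\phi$ and the birational transform of $B$.
\end{proof}

\section{Boundedness of the bases}\label{s-main}

It remains to deal with horizontal non-klt centres and to put the pieces
together.

\subsection{Restriction to a non-klt place}
When the general fibres are not klt, we can lower the dimension at the cost of
a finite cover of $Z$.

\begin{lem}\label{l-restrict}
In the setup of \ref{ss-setup}, assume that $(X,B)$ is not klt over $\eta_Z$.
Then there are a fibration $h\colon(V,B_V),A_V\to T$ and a finite surjective
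morphism $\pi\colon T\to Z$ such that
\begin{itemize}
\item $h$ satisfies the hypotheses of Theorem \ref{t-main} for data
$(d-1,\Phi',u',v')$ taken from a fixed finite list,
\item $\deg\pi$ is bounded, and
\item $q(K_V+B_V)\sim qh^*\pi^*L$.
\end{itemize}
\end{lem}
\begin{proof}
\emph{Step 1.}
Note that $n\ge1$. Let $(X'',B'')$ be a $\Q$-factorial dlt model of $(X,B)$.
The klt pair $(X'',\{B''\})$ has an lc model $\phi\colon X'\to X$ over $X$
\cite[Theorem 1.2]{BCHM10}. If $B'$ is the pushforward of $B''$, then
$K_{X'}+B'=\phi^*(K_X+B)$, the pair $(X',\{B'\})$ is klt, and $K_{X'}+\{B'\}$
is ample over $X$. Since $(X',B')$ is not klt over $\eta_Z$, the divisor
$\rd{B'}$ has a horizontal component $S$.

We claim that $(X',\{B'\})$ is $\frac1q$-lc over $\eta_Z$. For a horizontal
prime divisor $D$ over $X$,
$$
a(D,X',\{B'\})\ge a(D,X'',\{B''\})\ge a(D,X,B)\in\tfrac1q\mathbb Z.
$$
If $a(D,X,B)=0$, then the centre of $D$ on $X''$ is a stratum of $\rd{B''}$.
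Near its generic point $X''$ is smooth and $\{B''\}=0$, so the middle term is
at least $1$. The claim follows.

\emph{Step 2.}
Let $F'\to F$ be the induced morphism of general fibres. Write $B_{F'}$ for the
restriction of $B'$, and $A_{F'}$ for the pullback of $A_F$. A
$(K_{F'}+\{B_{F'}\})$-negative extremal ray is not contracted over $F$, so
$K_{F'}+\{B_{F'}\}+2nA_{F'}$ is nef by the cone theorem
\cite[Theorem 3.7]{KM98}. It becomes ample after adding a large multiple of
$A_{F'}$. By convexity,
$$
N:=K_{F'}+\{B_{F'}\}+3nA_{F'}\sim_\Q3nA_{F'}-\rd{B_{F'}}
$$
is ample. Replacing the factors $N$ by $3nA_{F'}$ one at a time, we get
\begin{equation}\label{e-degree}
N^n+\rd{B_{F'}}\cdot N^{n-1}=3nA_{F'}\cdot N^{n-1}\le(3n)^nu.
\end{equation}
For general $C\in|6nA_{F'}|$, the pair $(F',\{B_{F'}\}+\frac12C)$ is
$\frac1q$-lc with coefficients in $\frac1{2q}\mathbb Z$. So Theorem
\ref{t-HMX}(3) gives a fixed even number $a$ such that $aN$ is free. Hence
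$$
A':=a(K_{X'}+\{B'\}+3n\phi^*A)
$$
is ample and free on the generic fibre of $X'\to Z$.

\emph{Step 3.}
Let $V$ be the normalisation of $S$, and define $B_V$ by divisorial adjunction,
$K_V+B_V=(K_{X'}+B')|_V$. Then $(V,B_V)$ is lc with coefficients in a fixed DCC
set $\Phi'\ni1$ \cite[Proposition 3.4.1 and Lemma 4.1]{HMX14}. Let
$V\overset h\to T\overset\pi\to Z$ be the Stein factorisation. Restricting the
linear equivalence $q(K_{X'}+B')\sim q\phi^*f^*L$ gives
$q(K_V+B_V)\sim qh^*\pi^*L$. Thus $K_V+B_V$ is semi-ample with associated
contraction $h$, and its Iitaka volume is $v\deg\pi$.

Let $A_V$ be the closure of a general member of the linear system induced by
$A'$ on the generic fibre of $V\to Z$. It is reduced, and over $\eta_T$ it is
ample, Cartier, and contains no non-klt centre of $(V,B_V)$. If $u'$ is its
volume on a general fibre of $h$, then
$$
u'\deg\pi=S|_{F'}\cdot(aN)^{n-1},
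$$
which is bounded by \eqref{e-degree}. Both $u'$ and $\deg\pi$ are positive
integers, so each takes finitely many values.
\end{proof}

\subsection{Proof of \ref{t-main}}
We first find a free multiple of $K_X+B$ and then read off the bounds.

\begin{proof}[Proof of Theorem \ref{t-main}]
\emph{Step 1.}
We show by induction on $d$, for all $\Phi,u,v$ at once, that a fixed multiple
of $K_X+B$ is free. There is nothing to prove in dimension zero. We use the
setup of \ref{ss-setup}. If $(X,B)$ is klt over $\eta_Z$, the assertion follows
from Proposition \ref{p-bir} and Theorem \ref{t-free}.

Otherwise take $h$ and $\pi$ as in Lemma \ref{l-restrict}. By induction,
$b(K_V+B_V)$ is free for a fixed multiple $b$ of $q$. Then $b\pi^*L$ is free by
\ref{ss-free}(1), and $b(\deg\pi)L$ is free by \ref{ss-free}(2). So
$b(\deg\pi)(K_X+B)$ is free. Since $\deg\pi$ is bounded, this completes the
induction.

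\emph{Step 2.}
By Step 1 and \ref{ss-free}(1), a fixed multiple of $L=K_Z+B_Z+M_Z$ is free.
Lemma \ref{l-very-ample} gives a fixed multiple $m$ of $q$ such that $H=mL$ is
very ample, and we have $m(K_X+B)\sim f^*H$. The case $e=0$ needs nothing
further. For $e\ge1$,
$$
H^e=m^ev\quad\text{and}\quad(K_Z+B_Z+M_Z)\cdot H^{e-1}=m^{e-1}v.
$$
Together with Theorem \ref{t-adjunction}, this says that the generalised pairs
$(Z,B_Z+M_Z)$ form a bounded family. Finally, $B_Z\cdot H^{e-1}$ and
$M_Z\cdot H^{e-1}$ are non-negative, because $B_Z$ is effective and $M_Z$ is
the pushforward of a nef divisor. By \eqref{e-genus}, their sum is at most
$m^{e-1}v+(e+1)m^ev$.
\end{proof}

\end{document}
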